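\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\epf}{\operatorname{epf}}

\title[Local strict singular characteristics: a short proof]{Local strict singular characteristics:\\ a short proof by a Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this note is to give a short proof of the theorem of Cheng and Hong on the contact Hamilton--Jacobi equation
\begin{align*}
D_tu(t,x)+H(t,x,D_xu(t,x),u(t,x))=0
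\end{align*}
with a smooth initial datum. The theorem says that a unique smooth strict singular characteristic leaves each non-degenerate non-conjugate singular point, and that a unique one arrives for each non-degenerate minimax element of the superdifferential. Near such a point $u$ is the minimum of finitely many smooth functions. We show that the excess over $u$ of a fixed convex combination of these functions is a Lyapunov function. This gives uniqueness in both directions of time. In the forward direction it gives uniqueness among all absolutely continuous solutions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove, by a simpler argument, the main theorem of Cheng and Hong on the propagation of singularities from and to non-conjugate points \cite[Theorems 4.9 and 4.13]{CH}.

We keep their setting. The Lagrangian $L=L(t,x,v,r)$ is of class $C^{R+1}$ on $\R\times\R^n\times\R^n\times\R$, with $R\geqslant1$, and satisfies at every point
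\begin{enumerate}[(L1)]
\item $L_{vv}$ is positive definite;\footnote{In \cite{CH} this condition is worded as strict convexity in $v$. It is used there in the present sense, since $H$ is differentiated twice and $H_{pp}$ is taken to be positive definite.}
\item $\theta_0(|v|)-c_0(t)\leqslant L(t,x,v,0)\leqslant\bar\theta_0(|v|)+\bar c_0(t)$;
\item $|L_r|\leqslant K(t)$;
\item $|L_t|\leqslant C_1(t)+C_2(t)L$.
\end{enumerate}
Here $\theta_0,\bar\theta_0\geqslant0$ are superlinear and $c_0,\bar c_0,K,C_1,C_2\geqslant0$ belong to $L^\infty_{\rm loc}(\R)$. The Hamiltonian $H(t,x,p,r)=\sup_v\{p\cdot v-L(t,x,v,r)\}$ is then of class $C^{R+1}$, and $H_{pp}>0$. The initial datum $u_0\in C^{R+1}(\R^n)$ satisfies $u_0(z)\geqslant-\kappa(1+|z|)$ for some $\kappa\geqslant0$. We denote by $u$ the solution of
\begin{equation}\label{eq:HJ}\tag{HJ}
D_tu+H(t,x,D_xu,u)=0,\qquad u(0,\cdot)=u_0,
\end{equation}
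given by Herglotz' variational principle (see Section \ref{sec:Bolza}). We write $y=(t,x)$, and use $D$ for the gradient in $y$ and $\nabla$ for the gradient in $x$.

The \emph{energy} of $\pi=(q,p)\in\R\times\R^n$ at $y$ is
\begin{equation}\label{eq:F}
F(y,\pi)=q+H(y,p,u(y)).
\end{equation}
Let $\pi^\#(y)=(q^\#(y),p^\#(y))$ be the element of least energy in the superdifferential $D^+u(y)$. A \emph{strict singular characteristic} is a solution, through a singular point of $u$, of
\begin{equation}\label{eq:SC}\tag{SC}
\dot x(t)=v(t,x(t)),\qquad v(y):=H_p(y,p^\#(y),u(y)).
\end{equation}
The field $v$ is discontinuous, so the Cauchy--Lipschitz theorem does not apply to it.

Equation \eqref{eq:SC} selects some of the generalized characteristics of Albano and Cannarsa \cite{AC}. The field $v$ appears in the work of Bogaevsky \cite{Bog} and of Cannarsa and Yu \cite{CY}. For Hamiltonians independent of $u$, its integral curves were constructed by Khanin and Sobolevski \cite{KS} (see also \cite{SA}). Cannarsa, Cheng, Hong and Wang \cite{CCHW} treated arbitrary semiconcave functions, with \eqref{eq:SC} understood almost everywhere. Forward uniqueness is known when $H$ is quadratic in $p$ \cite{Bog,CY}, and for planar stationary equations away from critical points \cite{CC}. The survey \cite{CHs} lists the general case as open. Cheng and Hong \cite{CH} obtained existence, uniqueness and $C^{R+1}$ regularity in every dimension, at non-conjugate points satisfying a non-degeneracy condition. We know of no other proof of their theorem.

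Near a non-conjugate point $y_0$ we have $u=\min_j\phi_j$ for finitely many smooth \emph{branches} $\phi_j$. Write $\pi^\#(y_0)=\sum_{i\in I}\mu_iD\phi_i(y_0)$ as a convex combination with positive weights. The difficulty is to show that all the branches $\phi_i$, $i\in I$, remain minimal along every solution issuing from $y_0$. We freeze the weights and set
\begin{equation}\label{eq:g}
g=\sum_{i\in I}\mu_i\phi_i-u\geqslant0.
\end{equation}
Since $F$ is convex in $\pi$, along any solution of \eqref{eq:SC} we have
\begin{equation}\label{eq:intro}
\frac{dg}{dt}\leqslant F\Big(y,\sum_{i\in I}\mu_iD\phi_i(y)\Big)-F(y,\pi^\#(y)).
\end{equation}
Where $g>0$, one of these branches is missing from $D^+u$, and non-degeneracy makes the right side at most $-\varepsilon<0$. So solutions cannot leave $\{g=0\}$, and cannot enter it without a corner. On this set $v$ agrees with a smooth field, and Theorems \ref{thm:forward} and \ref{thm:backward} follow.

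In \cite{CH}, uniqueness is proved by tracking the minimal branches on a chain of shrinking time intervals, and this requires the competing solution to have a right-continuous velocity. Inequality \eqref{eq:intro} replaces that argument and needs no such assumption. We also do without the semiconcavity estimates, the dynamic programming principle and the viscosity property of $u$. Apart from textbook facts, the only result we quote is Theorem \ref{thm:quoted}, from \cite{CCJWY}. The separate results of \cite{CH} on conjugate points and on the $C^1$ singular support are not treated here.

Several ingredients are not new. The representation by branches is classical (see \cite[Chapter 6]{CS}, and \cite[Proposition 3.10]{CH} for the contact case), and we obtain the smooth field from the implicit function theorem, as in \cite{CH}. The jump of the energy off $\{g=0\}$ is an instance of \emph{identifiability} in optimization \cite{BM}. Lewis and Tian \cite{LT} used that notion to show that Euclidean subgradient curves converging to a non-degenerate critical point eventually lie in an identifiable manifold. An inequality of the form $dg/dt\leqslant-\varepsilon$ is known as a reaching condition in sliding mode control \cite{Ut}. Our contribution is the observation that \eqref{eq:g} satisfies such a condition for \eqref{eq:SC}.

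Section \ref{sec:Bolza} states what we need about the variational problem, and Section \ref{sec:branches} constructs the branches. The two parts of the main theorem are proved in Section \ref{sec:main}. The routine proof of the proposition in Section \ref{sec:Bolza} is postponed to Section \ref{sec:proofs}.

\section{Herglotz' problem with a free initial point}\label{sec:Bolza}

A curve $\xi\in W^{1,1}([0,t],\R^n)$ is \emph{admissible} if the equation
\begin{equation}\label{eq:cara}
\dot u_\xi=L(s,\xi,\dot\xi,u_\xi),\qquad u_\xi(0)=u_0(\xi(0)),
\end{equation}
has an absolutely continuous solution on $[0,t]$. This solution is unique by (L3). For $t>0$ define
\begin{equation}\label{eq:value}
u(t,x)=\inf\{u_\xi(t):\xi\text{ is admissible and }\xi(t)=x\}.
\end{equation}
The associated characteristic system is
\begin{equation}\label{eq:Lie}
\dot X=H_p,\qquad \dot P=-H_x-H_rP,\qquad \dot U=P\cdot H_p-H,
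\end{equation}
where $H$ and its derivatives are evaluated at $(s,X,P,U)$. By an \emph{extremal} we mean a solution with $U(0)=u_0(X(0))$. Legendre duality shows that an extremal satisfies $U=u_X$, $P=L_v$ and $\dot P=L_x+L_rP$.

\begin{The}[{\cite[Proposition 1.1, Sections 1.4 and 2]{CCJWY}}]\label{thm:quoted}
Let $t>0$ and $z,x\in\R^n$. Among admissible curves with $\xi(0)=z$ and $\xi(t)=x$, the value $u_\xi(t)$ attains its minimum. Every minimizing curve is of class $C^2$, and $(\xi,L_v(s,\xi,\dot\xi,u_\xi),u_\xi)$ solves \eqref{eq:Lie}.
\end{The}

Let $(X,P,U)(\cdot,z)$ be the maximal solution of \eqref{eq:Lie} with initial value $(z,\nabla u_0(z),u_0(z))$. It is a $C^R$ function of $(t,z)$ on an open set $\Omega$. Put
\begin{align*}
\mathcal Z(t,x)=\{z:(t,z)\in\Omega,\ X(t,z)=x,\ U(t,z)=u(t,x)\}.
\end{align*}

\begin{Pro}\label{pro:basic}
The following statements hold for $t>0$.
\begin{enumerate}[\rm (1)]
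\item The set $\mathcal Z(t,x)$ is nonempty, and the minimizers of \eqref{eq:value} are exactly the curves $X(\cdot,z)$ with $z\in\mathcal Z(t,x)$.
\item If $(t_m,x_m)\to(t,x)$ and $z_m\in\mathcal Z(t_m,x_m)$, then a subsequence of $(z_m)$ converges to a point of $\mathcal Z(t,x)$.
\item $dU=P\cdot dX-H\,dt$, as differential forms in $(t,z)$.
\end{enumerate}
\end{Pro}

\section{Local structure near non-conjugate points}\label{sec:branches}

\begin{defn}
The set $\Sigma$ consists of the points $(t,x)$, $t>0$, at which \eqref{eq:value} has more than one minimizer. The set $\Gamma$ of \emph{conjugate points} consists of those at which $\det X_z(t,z)=0$ for some $z\in\mathcal Z(t,x)$.
\end{defn}

Whenever $u$ is the minimum of finitely many $C^1$ functions $\phi_j$, we write $A(y)=\{j:\phi_j(y)=u(y)\}$. Then
\begin{align*}
u(y+h)=u(y)+\min_{j\in A(y)}\langle D\phi_j(y),h\rangle+o(|h|),
\end{align*}
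and the separation theorem gives
\begin{equation}\label{eq:super}
D^+u(y)=\co\{D\phi_j(y):j\in A(y)\}.
\end{equation}
As usual, $D^*u(y)$ is the set of limits of $Du(y_m)$ along differentiability points $y_m\to y$.

\begin{Pro}\label{pro:branches}
Let $y_0=(t_0,x_0)\in\Sigma\setminus\Gamma$. There are a neighborhood $N$ of $y_0$, disjoint from $\Gamma$, and $\phi_1,\dots,\phi_k\in C^{R+1}(N)$, all equal at $y_0$, such that:
\begin{enumerate}[\rm (1)]
\item $u=\min_j\phi_j$ on $N$, and $y\in N$ belongs to $\Sigma$ if and only if $|A(y)|\geqslant2$;
\item the vectors $D\phi_j(y_0)$ are distinct, they are the vertices of $D^+u(y_0)$, and they form the set $D^*u(y_0)$. None of them minimizes $F(y_0,\cdot)$ on $D^+u(y_0)$.
\end{enumerate}
\end{Pro}

\begin{proof}
The set $\mathcal Z(y_0)$ is compact by Proposition \ref{pro:basic}\,(2) and discrete by the inverse function theorem. Thus $\mathcal Z(y_0)=\{z_1,\dots,z_k\}$ with $k\geqslant2$. Near $(t_0,z_j)$ the map $(t,z)\mapsto(t,X(t,z))$ has a $C^R$ inverse $y\mapsto(t,\zeta_j(y))$, and we may take these inverses to have disjoint ranges. Set $\phi_j(y)=U(t,\zeta_j(y))$, so that $\phi_j\geqslant u$ by \eqref{eq:value}. Proposition \ref{pro:basic}\,(3) gives
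\begin{align*}
\nabla\phi_j(y)=P(t,\zeta_j(y)),\qquad D_t\phi_j=-H(y,\nabla\phi_j,\phi_j).
\end{align*}
In particular $\phi_j\in C^{R+1}$. By Proposition \ref{pro:basic}\,(1) and (2), for $y$ near $y_0$ the set $\mathcal Z(y)$ is a nonempty subset of $\{\zeta_1(y),\dots,\zeta_k(y)\}$. Hence $y\notin\Gamma$, $u(y)=\min_j\phi_j(y)$ and $\mathcal Z(y)=\{\zeta_j(y):j\in A(y)\}$. This proves (1).

The vectors $\nabla\phi_j(y_0)$ are distinct by uniqueness for \eqref{eq:Lie}. The energy $F(y_0,\cdot)$ vanishes at each $D\phi_j(y_0)$. By strict convexity of $H$ in $p$, it is negative at every convex combination of them with at least two positive weights. So each $D\phi_j(y_0)$ is a vertex, and none is a minimizer. Finally, \eqref{eq:super} shows that every element of $D^*u(y_0)$ is some $D\phi_j(y_0)$. Conversely, the vertex $D\phi_j(y_0)$ is the only minimizer on $D^+u(y_0)$ of some linear form $\langle\cdot,h\rangle$. Then $u=\phi_j$ near $y_0+sh$ for small $s>0$, so $D\phi_j(y_0)\in D^*u(y_0)$.
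\end{proof}

\section{Strict singular characteristics leaving and reaching non-conjugate points}\label{sec:main}

\subsection{Minimal energy elements and the Lyapunov function}

In this subsection $u=\min_{1\leqslant j\leqslant k}\phi_j$, where the $\phi_j$ are \emph{arbitrary} $C^{R+1}$ functions near $y_0$, all equal at $y_0$. We define $F$, $\pi^\#$ and $v$ from this $u$ by \eqref{eq:F} and \eqref{eq:SC}.

The element $\pi^\#(y)$ is unique: two minimizers have the same $p$ by strict convexity, and hence the same $q$. The function $F(y,\cdot)$ is convex with gradient $(1,H_p)$. So by \eqref{eq:super}, an element $\pi=(q,p)$ of $D^+u(y)$ equals $\pi^\#(y)$ if and only if
\begin{equation}\label{eq:opt}
\big\langle D\phi_j(y)-\pi,\,(1,H_p(y,p,u(y)))\big\rangle\geqslant0\qquad\text{for all }j\in A(y).
\end{equation}

For $\lambda\in\R^k$ write
\begin{align*}
\pi_\lambda(y)=(q_\lambda(y),p_\lambda(y))=\sum_j\lambda_jD\phi_j(y).
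\end{align*}
Let $\Delta\subset\R^k$ be the simplex of probability vectors. Fix $\mu\in\Delta$, put $I=\{i:\mu_i>0\}$ and $w_0=H_p(y_0,p_\mu(y_0),u(y_0))$, and number the branches so that $1\in I$. We assume:
\begin{enumerate}[(N1)]
\item the vectors $D\phi_i(y_0)$, $i\in I$, are affinely independent;
\item $\langle D\phi_j(y_0)-\pi_\mu(y_0),(1,w_0)\rangle$ is zero for $j\in I$ and positive for $j\notin I$.
\end{enumerate}
Define $g$ by \eqref{eq:g}. It is Lipschitz near $y_0$, and $g(y)=0$ exactly when $I\subset A(y)$.

\begin{Lem}\label{lem:key}
Under {\rm(N1)} and {\rm(N2)} there are an open ball $B$ about $y_0$, a field $w\in C^R(B,\R^n)$ with $w(y_0)=w_0$, and $\varepsilon>0$ with the following properties.
\begin{enumerate}[\rm (a)]
\item On $B$ we have $\langle D\phi_j-D\phi_i,(1,w)\rangle\geqslant0$ for all $i\in I$ and all $j$, with equality if $j\in I$.
\item $v=w$ on $B\cap\{g=0\}$.
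\item Let $\gamma$ be an absolutely continuous curve with graph in $B$ that solves \eqref{eq:SC} almost everywhere. Then $G(t)=g(t,\gamma(t))$ is nonincreasing, and $\dot G\leqslant-\varepsilon$ almost everywhere on $\{G>0\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Consider the function $\lambda\mapsto q_\lambda(y)+H(y,p_\lambda(y),\phi_1(y))$ on the affine space of vectors supported in $I$ with sum $1$. Its critical points are those $\lambda$ for which the numbers
\begin{align*}
\big\langle D\phi_i(y),\,(1,H_p(y,p_\lambda(y),\phi_1(y)))\big\rangle,\qquad i\in I,
\end{align*}
coincide. This is a $C^R$ system in $(y,\lambda)$, and $(y_0,\mu)$ solves it by (N2). There the Hessian in a tangent direction $\eta\neq0$ is $H_{pp}p_\eta\cdot p_\eta$. It is positive, because $(q_\eta,p_\eta)\neq0$ by (N1) and $q_\eta=-p_\eta\cdot w_0$ by (N2). The implicit function theorem gives a $C^R$ solution $\lambda(y)$ with $\lambda(y_0)=\mu$. Set
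\begin{align*}
w(y)=H_p(y,p_{\lambda(y)}(y),\phi_1(y)).
\end{align*}
The equalities in (a) hold by construction. On a small ball $B$, continuity gives $\lambda_i(y)>0$ for $i\in I$ and, by (N2), the inequalities for $j\notin I$.

(b) If $g(y)=0$, then $\phi_1(y)=u(y)$ and $\pi_{\lambda(y)}(y)\in D^+u(y)$. Averaging (a) over $i$ with weights $\lambda_i(y)$ shows that this element satisfies \eqref{eq:opt}. It is therefore $\pi^\#(y)$, and $v(y)=w(y)$.

(c) By (N2) and \eqref{eq:opt}, $\mu$ minimizes $\lambda\mapsto F(y_0,\pi_\lambda(y_0))$ on $\Delta$. Any minimizer $\lambda$ has $\pi_\lambda(y_0)=\pi_\mu(y_0)$, so it is supported in $I$ by (N2) and equals $\mu$ by (N1). The compact set $\Delta'=\{\lambda\in\Delta:\lambda_i=0\text{ for some }i\in I\}$ does not contain $\mu$. Hence, after shrinking $B$, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
F(y,\pi_\lambda(y))\geqslant F(y,\pi_\mu(y))+\varepsilon\qquad\text{for all }y\in B,\ \lambda\in\Delta'.
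\end{equation}

For almost every $t$, the function $u(\cdot,\gamma(\cdot))$ is differentiable at $t$ and $\dot\gamma(t)=v(y)$, where $y=(t,\gamma(t))$. Fix such an interior time $t$. For $j\in A(y)$, the function $\phi_j-u$ has a minimum at $y$, so $\frac d{dt}u(t,\gamma(t))=\langle D\phi_j(y),(1,v(y))\rangle$. By \eqref{eq:super} we may replace $D\phi_j(y)$ here by $\pi^\#(y)$. Since $(1,v(y))$ is the gradient of the convex function $F(y,\cdot)$ at $\pi^\#(y)$, we get
\begin{align*}
\dot G(t)=\big\langle\pi_\mu(y)-\pi^\#(y),(1,v(y))\big\rangle\leqslant F(y,\pi_\mu(y))-F(y,\pi^\#(y)).
\end{align*}
If $G(t)>0$, then $I\not\subset A(y)$, so $\pi^\#(y)=\pi_\lambda(y)$ for some $\lambda\in\Delta'$, and \eqref{eq:gap} gives $\dot G(t)\leqslant-\varepsilon$. If $G(t)=0$, then $t$ is a minimum point of $G$ and $\dot G(t)=0$. As $G$ is absolutely continuous, (c) follows.
\end{proof}

\begin{Rem}
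The case $I=\{1,\dots,k\}$ of part (a) contains the auxiliary result \cite[Theorem 4.3]{CH}. Indeed, $\lambda(y)$ has positive entries and is a critical point, hence a minimizer, of a convex function. Thus $w$ is the field called $\bar v$ there, and all the differences $\phi_i-\phi_j$ are constant along its integral curves.
\end{Rem}

\subsection{The characteristic leaving a non-conjugate singular point}

We return to the value function $u$. Fix $y_0=(t_0,x_0)\in\Sigma\setminus\Gamma$ and the branches given by Proposition \ref{pro:branches}. The \emph{exposed face} $\epf(C,\theta)$ of a compact convex set $C$ is the set of minimizers of $\langle\cdot,\theta\rangle$ on $C$. By Proposition \ref{pro:branches}\,(2), the vertices of a face of $D^+u(y_0)$ are exactly the vectors $D\phi_j(y_0)$ that it contains. The following definition is therefore that of \cite{CH}.

\begin{defn}
The point $y_0$ is \emph{non-degenerate} if $\epf(D^+u(y_0),(1,v(y_0)))$ is a simplex containing $\pi^\#(y_0)$ in its relative interior.
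\end{defn}

\begin{The}\label{thm:forward}
Let $(t_0,x_0)\in\Sigma\setminus\Gamma$ be non-degenerate. There are $\delta>0$ and a $C^{R+1}$ curve $x:[t_0,t_0+\delta]\to\R^n$ with $x(t_0)=x_0$ such that
\begin{align*}
\dot x(t)=v(t,x(t))\quad\text{and}\quad(t,x(t))\in\Sigma\setminus\Gamma\qquad\text{for all }t\in[t_0,t_0+\delta].
\end{align*}
It is the only absolutely continuous curve on this interval that starts at $x_0$ and solves \eqref{eq:SC} almost everywhere.
\end{The}

\begin{proof}
Let $\mu$ be the vector of barycentric coordinates of $\pi^\#(y_0)$ in the exposed face, extended by zero. Then (N1) and (N2) hold, and $|I|\geqslant2$ because $\pi^\#(y_0)$ is not a vertex. Apply Lemma \ref{lem:key}, with $B\subset N$. Both $v$ and $w$ are bounded near $y_0$. So we can choose $\delta>0$ such that all their integral curves through $y_0$ have graphs in a fixed compact subset of $B$ for $|t-t_0|\leqslant\delta$. Let $x$ be the unique solution of
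\begin{equation}\label{eq:smooth}
\dot x=w(t,x),\qquad x(t_0)=x_0.
\end{equation}
It is of class $C^{R+1}$. By (a), for $i\in I$ each difference $\phi_j-\phi_i$ is nondecreasing along $x$, and it vanishes at $t_0$. Hence $I\subset A(t,x(t))$ for $t\geqslant t_0$. So $x$ solves \eqref{eq:SC} by (b), and its graph lies in $\Sigma\setminus\Gamma$ by Proposition \ref{pro:branches}.

Along any absolutely continuous solution $\gamma$ from $y_0$, the function $g$ is nonnegative, starts at $0$, and is nonincreasing by (c). It therefore vanishes identically. By (b), $\gamma$ solves \eqref{eq:smooth}, so $\gamma=x$.
\end{proof}

\subsection{The characteristics reaching a non-conjugate singular point}

\begin{defn}
Let $\pi_0=(q_0,p_0)\in D^+u(y_0)\setminus D^*u(y_0)$ and $w_0=H_p(y_0,p_0,u(y_0))$. The element $\pi_0$ is \emph{minimax} if it lies in $\epf(D^+u(y_0),-(1,w_0))$. It is moreover \emph{non-degenerate} if this face is a simplex containing $\pi_0$ in its relative interior.
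\end{defn}

\begin{The}\label{thm:backward}
Let $\pi_0$ be a non-degenerate minimax element at $(t_0,x_0)\in\Sigma\setminus\Gamma$. There are $\delta>0$ and a $C^{R+1}$ curve $x:[t_0-\delta,t_0]\to\R^n$, with graph in $\Sigma\setminus\Gamma$, such that
\begin{equation}\label{eq:back}
\dot x(t)=v(t,x(t))\ \text{ for all }t\in[t_0-\delta,t_0),\qquad x(t_0)=x_0,\qquad\dot x^-(t_0)=w_0.
\end{equation}
It is the only differentiable solution of \eqref{eq:back}.
\end{The}

\begin{proof}
Let $I\ni1$ index the vertices of the face, and let $\mu$ be the barycentric coordinates of $\pi_0$. Since $\pi_0\notin D^*u(y_0)$, we have $|I|\geqslant2$. Discard the other branches: the function $\tilde u=\min_{i\in I}\phi_i$ satisfies (N1) and (N2). Let $\tilde v$ and $g$ be defined from $\tilde u$, and let $B\subset N$, $w$, $\varepsilon$ be given by Lemma \ref{lem:key} for $\tilde u$. By the minimax property, after shrinking $B$,
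\begin{equation}\label{eq:others}
\langle D\phi_j-D\phi_1,(1,w)\rangle<0\qquad\text{on }B,\text{ for all }j\notin I.
\end{equation}
On the open set $O=\{y\in B:\phi_j(y)>\phi_1(y)\text{ for all }j\notin I\}$ we have $u=\tilde u$, and hence $v=\tilde v$.

Choose $\delta$ as in the previous proof, and let $x$ solve \eqref{eq:smooth} on $[t_0-\delta,t_0]$. By (a), $g=0$ along $x$. By \eqref{eq:others}, $(t,x(t))\in O$ for $t<t_0$. At these points $A(t,x(t))=I$, and $v=\tilde v=w$ by (b). So $x$ has the required properties.

Let $\gamma$ be a differentiable solution of \eqref{eq:back}. It is Lipschitz, since $v$ is bounded. By \eqref{eq:others} and $\dot\gamma^-(t_0)=w_0$, its graph lies in $O$ over some interval $(a,t_0)$. Take $a\in[t_0-\delta,t_0)$ minimal. On $[a,t_0]$, part (c) applies to $G(t)=g(t,\gamma(t))$, and $G(t_0)=0$. Let $b$ be the first zero of $G$ in $[a,t_0]$. Then $G=0$ on $[b,t_0]$, so $\gamma=x$ there by (b). It follows that $\dot\gamma(b)=\dot x(b)$; if $b=t_0$, this is part of \eqref{eq:back}. If $b>a$, then (c) and the Lipschitz continuity of $g$ give
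\begin{align*}
\varepsilon(b-t)\leqslant G(t)=g(t,\gamma(t))-g(t,x(t))=o(b-t)\qquad\text{as }t\uparrow b,
\end{align*}
which is impossible. Hence $\gamma=x$ on $[a,t_0]$. In particular $(a,\gamma(a))\in O$, and minimality forces $a=t_0-\delta$.
\end{proof}

\section{Proof of the proposition in Section \ref{sec:Bolza}}\label{sec:proofs}

The arguments below are standard in the calculus of variations. We include them so that nothing beyond Theorem \ref{thm:quoted} has to be quoted.

\begin{proof}[Proof of Proposition \ref{pro:basic}]
\emph{Compactness.} Let $(t,x)$ range over a compact set $Q\subset(0,\infty)\times\R^n$. All bounds below are uniform on $Q$. For an admissible $\xi$ with $\xi(t)=x$, put $\ell(s)=L(s,\xi,\dot\xi,0)$. By (L3), $\dot u_\xi=\ell+\rho u_\xi$ with $\rho$ bounded, so
\begin{equation}\label{eq:duhamel}
u_\xi(s)=e^{\int_0^s\rho}\,u_0(\xi(0))+\int_0^se^{\int_\tau^s\rho}\,\ell(\tau)\,d\tau.
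\end{equation}
Constant curves show that $u<M$ on $Q$ for some $M$. Suppose $u_\xi(t)\leqslant M$. The lower bounds on $\ell$ and $u_0$ turn \eqref{eq:duhamel} into
\begin{align*}
\int_0^t|\ell|\leqslant C(1+|\xi(0)|)\leqslant C'\Big(1+\int_0^t|\dot\xi|\Big).
\end{align*}
By the superlinearity in (L2), $\int_0^t|\dot\xi|$ and $\int_0^t|\ell|$ are bounded. Hence so are $\xi$ and $u_\xi$.

Suppose in addition that $(\xi,p,u_\xi)$ is an extremal, and let $h(s)=H(s,\xi,p,u_\xi)$. By \eqref{eq:Lie}, $\dot h=H_t-H_rh=-L_t+L_rh$, so (L3) and (L4) give $|\dot h|\leqslant C(1+|\ell|+|h|)$. At some time $|\dot\xi|$ does not exceed its mean, and at that time $h$ is bounded. Gronwall's inequality then bounds $h$ on $[0,t]$. This bounds $p$, because $h\geqslant|p|-\max_{|e|=1}L(s,\xi,e,u_\xi)$.

Thus extremals with endpoints $(t_m,x_m)\to(t,x)$ in $Q$ and terminal values at most $M$ stay in a fixed compact set. By continuous dependence for \eqref{eq:Lie}, a subsequence converges, together with its terminal values, to an extremal on $[0,t]$ ending at $x$. By Theorem \ref{thm:quoted}, \eqref{eq:value} has a minimizing sequence of extremals. It therefore has a minimizer. By the same theorem, every minimizer comes from an extremal.

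\emph{First variation.} Let $(\xi,p,u_\xi)$ be an extremal. Let $\xi^\sigma$ be curves with $\xi^0=\xi$ such that $\xi^\sigma(s)$ and $\dot\xi^\sigma(s)$ are $C^1$ in $(s,\sigma)$. Denote by $\alpha$ and $\beta$ the derivatives of $\xi^\sigma$ and $u_{\xi^\sigma}$ at $\sigma=0$. From \eqref{eq:cara} we get $\dot\beta=L_x\cdot\alpha+p\cdot\dot\alpha+L_r\beta$. Since $\dot p=L_x+L_rp$, the function $\beta-p\cdot\alpha$ has derivative $L_r(\beta-p\cdot\alpha)$. Hence
\begin{align*}
\beta(t)-p(t)\cdot\alpha(t)=e^{\int_0^tL_r}\,\big(\nabla u_0(\xi(0))-p(0)\big)\cdot\alpha(0).
\end{align*}
If $\xi$ is a minimizer and $\xi^\sigma(s)=\xi(s)+\sigma(t-s)\theta$ with $\theta\in\R^n$, the left side vanishes. So $p(0)=\nabla u_0(\xi(0))$, that is, $\xi=X(\cdot,\xi(0))$. This proves (1). If instead $\xi^\sigma=X(\cdot,z+\sigma\theta)$, the right side vanishes, so $U_z\theta=P\cdot X_z\theta$. Together with the last equation of \eqref{eq:Lie}, this proves (3).

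\emph{Limits of minimizers.} In the situation of (2), the compactness above gives a subsequence $z_m\to z$ with $(t,z)\in\Omega$, $X(t,z)=x$ and $U(t,z)=\lim u(t_m,x_m)$. Let $\xi$ be a minimizer for $(t,x)$, continued slightly beyond $t$. Testing \eqref{eq:value} with the translates $\xi+x_m-\xi(t_m)$ gives $\lim u(t_m,x_m)\leqslant u(t,x)$. Since $U(t,z)\geqslant u(t,x)$, we conclude that $z\in\mathcal Z(t,x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. Albano and P. Cannarsa, \emph{Propagation of singularities for solutions of nonlinear first order partial differential equations}, Arch. Ration. Mech. Anal. \textbf{162} (2002), 1--23.

\bibitem{Bog} I. A. Bogaevsky, \emph{Discontinuous gradient differential equations and trajectories in the calculus of variations}, Sb. Math. \textbf{197} (2006), 1723--1751.

\bibitem{BM} J. V. Burke and J. J. Mor\'e, \emph{On the identification of active constraints}, SIAM J. Numer. Anal. \textbf{25} (1988), 1197--1211.

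\bibitem{CC} P. Cannarsa and W. Cheng, \emph{Local singular characteristics on $\R^2$}, arXiv:2008.05985.

\bibitem{CCHW} P. Cannarsa, W. Cheng, J. Hong and K. Wang, \emph{Variational construction of singular characteristics and propagation of singularities}, arXiv:2409.00961.

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang and J. Yan, \emph{Herglotz' variational principle and Lax-Oleinik evolution}, J. Math. Pures Appl. \textbf{141} (2020), 99--136; arXiv:1907.05769.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions, Hamilton-Jacobi equations, and optimal control}, Birkh\"auser, Boston, 2004.

\bibitem{CY} P. Cannarsa and Y. Yu, \emph{Singular dynamics for semiconcave functions}, J. Eur. Math. Soc. \textbf{11} (2009), 999--1024.

\bibitem{CH} W. Cheng and J. Hong, \emph{Local strict singular characteristics: Cauchy problem with smooth initial data}, arXiv:2103.06217.

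\bibitem{CHs} W. Cheng and J. Hong, \emph{Recent progress in generalized Hamiltonian gradient flow: Singularities}, arXiv:2605.04658.

\bibitem{KS} K. Khanin and A. Sobolevski, \emph{On dynamics of Lagrangian trajectories for Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 861--885.

\bibitem{LT} A. S. Lewis and T. Tian, \emph{Identifiability, the KL property in metric spaces, and subgradient curves}, arXiv:2205.02868.

\bibitem{SA} T. Str\"omberg and F. Ahmadzadeh, \emph{Excess action and broken characteristics for Hamilton--Jacobi equations}, Nonlinear Anal. \textbf{110} (2014), 113--129.

\bibitem{Ut} V. I. Utkin, \emph{Sliding modes in control and optimization}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
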